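\documentclass[twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,braket,booktabs}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Single-Pulse Generation of Four-Dimensional Spin-Photon Entanglement in Silicon Carbide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color centers in silicon carbide are attractive nodes for quantum networks, but they deliver few photons, so each photon should carry as much entanglement as possible. The existing time-bin interface uses two of the four spin levels of the V1 silicon vacancy, and non-radiative decay limits it to an estimated fidelity of 90\%. In this paper, we show theoretically that the same defect can share almost two ebits with one zero-phonon photon, the most that its electron spin can hold. The scheme uses an 87~G transverse field, a spin-coherent state and one short optical pulse. Spin flips in the metastable states then cause photon loss but no error. With measured splittings and lifetimes, and a lifetime-limited line, the fidelity to a maximally entangled four-dimensional state exceeds 99.3\%. We also prove that emission from a single excited sublevel cannot exceed $(2+\sqrt3)/4\approx93.3\%$, which is also the limit of the best earlier proposal. Bounds are given for finite pulses and broadened lines.
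\end{abstract}

\maketitle

Quantum networks are built from photons that are entangled with stationary memories~\cite{Kimble,Wehner}. Most attempts to create such a pair end with the photon lost. The value of an interface is therefore set by how often a photon arrives, and by how much entanglement it brings. Solid-state spins can be combined with nanophotonics to improve the first factor~\cite{Awschalom}. The second can be improved by using more than two levels of the memory, as recently shown with trapped ions~\cite{Shalaev}.

The silicon vacancy in silicon carbide (SiC) is a natural candidate, since it has spin $3/2$ and stable optical lines~\cite{Nagy}. Recent work has addressed two-photon interference between remote defects~\cite{Hrunski} and waveguide-coupled cavities~\cite{Timmer}. Fang \emph{et al.}~\cite{Fang} entangled a V1 center with a time-bin qubit and measured a fidelity of 75.7\%. Their scheme needs two excitations, and a defect that decays non-radiatively after the first can emit a false photon after the second. They estimated that this limits the fidelity to 90\%, or to 98.1\% with a V2 center. Time-bin qudits~\cite{Raissi} would need still more excitations. A different route was proposed by Soykal, Dev and Economou~\cite{Soykal,Economou}, in which a transverse field lets one sublevel of the upper $^4E$ manifold decay to all four ground levels. This is the closest earlier work. Its four weights are $(1,3,3,1)/8$, which give at most 1.81 ebits, and the lower $^4A_2$ manifold was judged unsuitable for it.

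In this paper, we show that the $^4A_2$ line used in Ref.~\cite{Fang} can generate nearly maximal four-dimensional entanglement. The work is theoretical, and all our numbers are evaluations of closed formulas. Taking $z$ along the magnetic field and $\hbar=1$, the ground and excited quartets are described by
\begin{equation}
\begin{split}
H_g&=bS_z+D_gQ,\\
H_e&=bS_z+D_eQ-\tfrac i2(\Gamma+\kappa Q).
\end{split}
\label{eq:H}
\end{equation}
Here $b$ is the Larmor frequency, and $Q=(\hat c\cdot\mathbf S)^2-5/4$ has eigenvalues $\pm1$, with $\hat c$ the crystal axis. The spectra of Ref.~\cite{Fang} give $D_g/2\pi=2.2$~MHz and $D_e/2\pi=485$~MHz. The total decay rates of the $A_1$ and $A_2$ lines are $\Gamma_1=\Gamma-\kappa$ and $\Gamma_2=\Gamma+\kappa$, corresponding to lifetimes of 5.0 and 6.3~ns~\cite{Morioka}. The optical dipole does not act on the spin, and the two quartets have the same $g$-factor~\cite{Nagy}. These two properties were measured in an axial field, and we assume that they hold in a transverse one.

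Our scheme has two steps. The spin is first prepared in a state $\ket\psi$. A short optical $\pi$ pulse, broad enough to cover all lines, then lifts it to the excited quartet. If a photon is collected in the zero-phonon line (ZPL), the joint state is
\begin{equation}
\ket\Psi\propto\int_0^\infty\!dt\;e^{iH_gt}e^{-iH_et}\ket\psi\ket t,
\label{eq:state}
\end{equation}
where $\ket t$ is a photon emitted at time $t$. A defect that enters the metastable states emits no ZPL photon and is not excited again, so this state is pure. Broadband excitation is well known for frequency qubits~\cite{Duan}, and the task here is to obtain a second ebit from it. We use the fidelity to the nearest maximally entangled four-dimensional state,
\begin{equation}
F=\tfrac14\left(\Tr\sqrt\rho\right)^2,
\label{eq:F}
\end{equation}
where $\rho$ is the reduced state of the spin. Any state with $F>3/4$ has Schmidt number four~\cite{Terhal}.

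Two simple choices cannot reach $F\approx1$~\cite{SM}. In an axial field the photon only distinguishes $A_1$ from $A_2$, and $F\le1/2$. In an off-axis field one may instead excite a single sublevel, as in the usual $\Lambda$ scheme~\cite{Togan}. Time reversal then constrains the branching. For any field direction and any strain, the amplitudes $u_m$ of the sublevel in the Zeeman basis obey
\begin{equation}
u_{1/2}\,u_{-1/2}=3\,u_{3/2}\,u_{-3/2}.
\label{eq:constraint}
\end{equation}
Neglecting the small splitting $D_g$, this implies
\begin{equation}
F\le\frac{2+\sqrt3}{4}\approx93.3\%.
\label{eq:ceiling}
\end{equation}
The weights of Ref.~\cite{Economou} sit exactly at this value. To do better, several excited sublevels must radiate coherently.

We therefore set the field perpendicular to $\hat c=\hat x$ and choose
\begin{equation}
b=\frac{D_e}{2},\quad
\ket\psi=e^{-i\varphi S_z}\ket{S_x=\tfrac32},\quad
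e^{i\varphi}=\frac{1-i\sqrt5}{\sqrt6}.
\label{eq:point}
\end{equation}
The field is 87~G. The initial state is a spin-coherent state that is perpendicular to the field and makes an angle of $66^\circ$ with the $c$ axis. It is obtained from $\ket{S_z=3/2}$ by a non-selective microwave $\pi/2$ rotation, with the optical pulse timed to the Larmor phase.

In this geometry the four levels split into two pairs, $\{3/2,-1/2\}$ and $\{-3/2,1/2\}$, and $\ket\psi$ puts half of its weight in each. The value of $b$ makes both excited levels of the first pair branch equally to their two ground levels. The value of $\varphi$ populates the two excited levels of the second pair equally, so their unequal branching ratios compensate each other. Every ground level thus receives a weight of $1/4$, up to small corrections. The emission consists of eight lines, at $\pm179$, $\pm398$, $\pm662$ and $\pm886$~MHz from the center, and each ground level owns two of them. These lines are separated by about 220~MHz or more, compared with $\Gamma/2\pi=28.5$~MHz, so the four photon states are nearly orthogonal.

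We evaluate Eq.~(\ref{eq:state}) with the line overlaps, the unequal lifetimes and $D_g$ all included~\cite{SM}. The fidelity and the entanglement entropy satisfy
\begin{equation}
F>99.3\%,\qquad E>1.97\ \text{ebits}.
\label{eq:main}
\end{equation}
If the four-dimensional pair is read as two Bell pairs, each has a fidelity above 99.3\%. Table~\ref{tab:compare} compares this with earlier schemes. A local filter on the photon can make the entanglement exactly maximal while keeping more than 74\% of the photons. For emission from a single sublevel, no filter can keep more than 50\%.

\begin{table}[t]
\caption{Spin-photon entanglement with the silicon vacancy. Only the first row is a measurement. The others are intrinsic limits for ideal control and detection.}
\label{tab:compare}
\begin{tabular}{lcc}
\toprule
Scheme & Dimension & Fidelity\\
\midrule
Time bin, V1, measured~\cite{Fang} & 2 & 75.7\%\\
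Time bin, V1, estimated~\cite{Fang} & 2 & 90\%\\
Time bin, V2, estimated~\cite{Fang} & 2 & 98.1\%\\
One $^4E$ sublevel~\cite{Economou} & 4 & $\le93.3\%$\\
Any one $^4A_2$ sublevel, Eq.~(\ref{eq:ceiling}) & 4 & $\le93.3\%$\\
This scheme, V1 & 4 & $>99.3\%$\\
\bottomrule
\end{tabular}
\end{table}

Several effects will lower the fidelity in a real device~\cite{SM}. A finite pulse allows spin evolution and re-excitation during the drive. Including both, we find $F>99.1\%$ for a total pulse duration of 3~ps and $F>98.4\%$ for 10~ps. A probability $\epsilon$ of preparing the wrong spin state costs at most $1.25\epsilon$. Laser light must be rejected without delaying the detection window, which is harder with such pulses than with the 1~ns pulses of Ref.~\cite{Fang}. We do not model this background.

Line broadening matters more here than for time bins. Equation~(\ref{eq:main}) assumes a lifetime-limited line at a known frequency, for example after a resonance check~\cite{Stolpe}, and it refers to the optimal photon modes. A simpler receiver sorts the photon into eight frequency bins of width $W=2\pi\times222$~MHz and processes them coherently~\cite{Lukens}. For $\kappa=D_g=0$, we show that its fidelity equals the fraction of the optical lineshape that lies within one bin, for any spin-independent frequency noise. This gives 92\% for the natural linewidth. It gives 80\% for a Lorentzian of 73~MHz, the larger of the two widths measured in Ref.~\cite{Fang}, which is still above the threshold of $3/4$.

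The second ebit costs little in efficiency. With the same collection, the probability of obtaining a ZPL photon is 88\% of that in the time-bin scheme, because part of the emission now uses the shorter-lived $A_1$ levels. Each attempt therefore yields 1.7 times the entanglement of a flawless time-bin attempt. The overlap error grows as $\Gamma^2$, so the scheme favors broadband collection over a strong Purcell reduction of the lifetime.

The photon can carry more than two ebits if a nuclear spin is added. Its frequency identifies both the excited and the ground level, and a nuclear spin entangled with the electron beforehand can record the former, much as in dense coding~\cite{Wiesner}. With one idle nuclear spin $1/2$ and $\kappa=D_g=0$, the same field and pulse give at least 2.69 ebits between the photon and the two spins~\cite{SM}.

In conclusion, one optical pulse in a transverse field can entangle all four spin levels of a V1 center with a single photon. The scheme removes the metastable-state error of the time-bin interface, doubles the entanglement per photon, and exceeds a bound that holds for emission from any single sublevel. These gains concern intrinsic limits, and the measured fidelity of Ref.~\cite{Fang} stands until the scheme is tested. A first test would be to observe the eight predicted lines at 87~G. Together with stable emitters and frequency-bin optics, the scheme could make the silicon vacancy a high-dimensional network node.

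\setcounter{table}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetable}{S\arabic{table}}
\onecolumngrid
\newpage

\begin{center}\textbf{SUPPLEMENTAL MATERIAL}\end{center}

\section{Model and conditional state}

We treat all decay as Markovian, with a radiative rate and a collection efficiency that are the same for all lines. Emission into the collected ZPL mode occurs at a rate $\gamma_c$ and acts as the identity on the spin. Suppose that the defect is excited at $t=0$. The part of the state that contains a collected photon at a late time $T$ is
\begin{equation}
\sqrt{\gamma_c}\int_0^T dt\,e^{-iH_g(T-t)}e^{-iH_et}\ket\psi\ket t .
\end{equation}
Sideband emission, uncollected emission and intersystem crossing all leave the collected mode empty. Removing the known rotation $e^{-iH_gT}$ and letting $T\to\infty$ gives Eq.~(\ref{eq:state}). It does not depend on the lifetimes or branching ratios of the metastable states. We neglect spin dephasing during the emission, since $T_2^*=1.68~\mu$s~\cite{Fang} is more than 250 optical lifetimes.

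Let $\ket g$ be the eigenstates of $H_g$, and define
\begin{equation}
f_g(t)=\bra ge^{iH_gt}e^{-iH_et}\ket\psi,\qquad
G_{gg'}=\Gamma\int_0^\infty f_g f_{g'}^*\,dt,\qquad
\rho=\frac{G}{\Tr G}.
\label{eq:G}
\end{equation}
When $\rho$ has full rank, the state $\ket\Phi=\frac12(\rho^{-1/2}\otimes1)\ket\Psi$ is maximally entangled, and $\braket{\Phi|\Psi}=\frac12\Tr\sqrt\rho$. By the Schmidt decomposition no maximally entangled state has a larger overlap, which gives Eq.~(\ref{eq:F}). If $\lambda_{\min}$ is the smallest eigenvalue of $\rho$, a filter on the photon converts $\ket\Psi$ into $\ket\Phi$ with probability $4\lambda_{\min}$, and no local protocol does better~\cite{Vidal}.

The decay operator lies between $\Gamma_2$ and $\Gamma_1$. For any spin vector $\chi$ we therefore have
\begin{equation}
\frac{\|\chi\|^2}{\Gamma_1}\le\int_0^\infty\|e^{-iH_et}\chi\|^2dt\le\frac{\|\chi\|^2}{\Gamma_2}.
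\label{eq:norm}
\end{equation}

\section{Limits of axial-field and single-level schemes}

In an axial field, $S_z$ commutes with $Q$, and $e^{iH_gt}e^{-iH_et}$ is a linear combination of the two projectors $(1\pm Q)/2$. The spin vector in Eq.~(\ref{eq:state}) stays in a fixed two-dimensional subspace. Hence $\rho$ has rank at most two and $F\le1/2$.

Now let $H_g=bS_z$ with $b\ne0$, and let $H_e=bS_z+K$. Here $K$ is any complex linear combination of the identity and the operators $S_iS_j+S_jS_i$. This covers every field direction, zero-field tensor and strain, as well as spin-dependent decay. Consider the rotation-invariant bilinear form
\begin{equation}
[u,v]=\sum_m(-1)^{3/2-m}u_mv_{-m}.
\end{equation}
It satisfies $[u,v]=-[v,u]$ and $[S_iu,v]=-[u,S_iv]$. Applying the second relation twice gives $[Ku,v]=[u,Kv]$, and the first then gives $[u,Ku]=0$. Also $[u,u]=0$. For an eigenvector $u$ of $H_e$ it follows that
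\begin{equation}
0=[u,H_eu]=b\,[u,S_zu]=b\left(u_{1/2}u_{-1/2}-3u_{3/2}u_{-3/2}\right),
\end{equation}
which is Eq.~(\ref{eq:constraint}).

If the emission starts from a normalized eigenvector $u$, then $\rho_{mm}=|u_m|^2$. Concavity of the square root gives $\Tr\sqrt\rho\le\sum_m|u_m|$, whether or not the lines are resolved. Put
\[
X=|u_{3/2}|+|u_{-3/2}|,\qquad Y=|u_{1/2}|+|u_{-1/2}|,\qquad w=|u_{3/2}u_{-3/2}|.
\]
Normalization and Eq.~(\ref{eq:constraint}) give $X^2+Y^2=1+8w$, with $X^2\ge4w$ and $Y^2\ge12w$. Hence
\begin{equation}
X^2+Y^2/3\le1,\qquad Y^2-X^2\le1 .
\end{equation}
Adding these with weights $(3+\sqrt3)/4$ and $(\sqrt3-1)/4$ gives $X^2+Y^2/\sqrt3\le(1+\sqrt3)/2$. By the Cauchy--Schwarz inequality,
\begin{equation}
4F\le(X+Y)^2\le(1+\sqrt3)\left(X^2+Y^2/\sqrt3\right)\le2+\sqrt3 .
\end{equation}
This proves Eq.~(\ref{eq:ceiling}). The $^4E$ manifold of Ref.~\cite{Economou} has an orbital degree of freedom and lies outside this model. Its weights $(1,3,3,1)/8$, inserted in $\Tr\sqrt\rho\le\sum_m\sqrt{\rho_{mm}}$, give the same bound directly.

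For the filtered yield, let $q=\min_m|u_m|^2\ge\lambda_{\min}$. Equation~(\ref{eq:constraint}) gives $3q\le|u_{1/2}u_{-1/2}|\le(1-2q)/2$. Thus $q\le1/8$ and $4\lambda_{\min}\le1/2$.

\section{Entanglement fidelity}

For $\hat c=\hat x$, the operator $Q$ couples only levels whose $m$ differ by two. Label the two invariant pairs by $p=\pm1$, with basis $(\ket{3p/2},\ket{-p/2})$. In this basis $S_z=p(\frac12+\sigma_z)$ and $Q=\frac12(\sqrt3\sigma_x-\sigma_z)$. With $\tilde D=D_e-i\kappa/2$,
\begin{equation}
H_e=\frac{pb}{2}-\frac{i\Gamma}{2}+M_p,\qquad
M_p=\Big(pb-\frac{\tilde D}{2}\Big)\sigma_z+\frac{\sqrt3}{2}\tilde D\sigma_x,\qquad
R_p=\sqrt{b^2-pb\tilde D+\tilde D^2}.
\end{equation}
Since $M_p^2=R_p^2$, the spectral projectors are $P_s=(1+sM_p/R_p)/2$ with $s=\pm$. The operator $H_g-pb/2$ has the form of $M_p$ with $D_g$ in place of $\tilde D$, and we call its eigenvalues $\varepsilon_g$.

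The state in Eq.~(\ref{eq:point}) has amplitudes $e^{-im\varphi}(1,\sqrt3,\sqrt3,1)/\sqrt8$. Its component in pair $p$ is
\begin{equation}
\psi_p=\frac{1}{\sqrt8}\begin{pmatrix}1\\ \sqrt3\,\zeta^{p}\end{pmatrix},\qquad
\zeta=e^{2i\varphi}=-\frac{2+i\sqrt5}{3},
\end{equation}
up to an overall phase of each pair, which does not affect the entanglement. Equation~(\ref{eq:G}) becomes
\begin{gather}
f_g(t)=\sum_sA_{gs}\,e^{-i\omega_{gs}t-\gamma_{gs}t/2},\qquad
G_{gg'}=\sum_{s,s'}\frac{\Gamma\,A_{gs}A_{g's'}^*}{\frac12(\gamma_{gs}+\gamma_{g's'})+i(\omega_{gs}-\omega_{g's'})},
\label{eq:lines}\\
A_{gs}=\bra gP_s\ket{\psi_p},\qquad
\omega_{gs}=s\operatorname{Re}R_p-\varepsilon_g,\qquad
\gamma_{gs}=\Gamma-2s\operatorname{Im}R_p .
\end{gather}

We first take $\kappa=D_g=0$, which we call the symmetric model. For $b=D_e/2$,
\begin{equation}
M_+=\tfrac{\sqrt3}{2}D_e\sigma_x,\qquad M_-=D_e\big(\tfrac{\sqrt3}{2}\sigma_x-\sigma_z\big).
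\end{equation}
Each eigenvector of $M_+$ has equal weight on the two ground levels. In the other pair, $\bra{\psi_-}M_-\ket{\psi_-}\propto\frac34\cos2\varphi+\frac12=0$, so the two excited levels are equally populated. Their branching ratios are $(1\pm2/\sqrt7)/2$, in opposite order. In both pairs we obtain
\begin{equation}
\sum_s|A_{gs}|^2=\tfrac14\quad\text{for every }g.
\label{eq:quarter}
\end{equation}
The eight frequencies are $\pm(\sqrt3\pm1)D_e/2$ and $\pm(\sqrt7\pm1)D_e/2$, with smallest spacing $W=(\sqrt7-\sqrt3)D_e/2$. In Eq.~(\ref{eq:lines}), the terms that pair a line with itself sum to $\openone/4$. The remaining terms contribute at most $\Gamma/2W$ to each entry, because $(\sum_s|A_{gs}|)^2\le1/2$. Together with Eq.~(\ref{eq:sqrt}) below, this shows that $1-F=O(\Gamma^2/W^2)$.

We now include all parameters. In units of $D_e=2\pi\times485.2$~MHz they are
\begin{equation}
b=0.5,\qquad D_g=0.0045,\qquad\Gamma=0.0588,\qquad\kappa=-0.0064 .
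\end{equation}
They give $R_+=0.866024+0.002771i$ and $R_-=1.322875+0.003024i$. The ground eigenvectors, numbered $g=1,\dots,4$, are $(1,0.003915)$ and $(-0.003915,1)$ for $p=+1$, and $(1,-0.003880)$ and $(0.003880,1)$ for $p=-1$, each multiplied by $0.999992$. Their energies $\varepsilon_g$ are $0.497765$, $-0.497765$, $-0.502265$ and $0.502265$. The resulting lines are listed in Table~\ref{tab:lines}.

\begin{table}[h]
\caption{The eight emission lines. Frequencies and widths are in units of $D_e$, and $m$ is the dominant Zeeman component.}
\label{tab:lines}
\begin{tabular}{cccrcr}
\toprule
$g$ & $m$ & $s$ & $\omega_{gs}$ & $\gamma_{gs}$ & $\sqrt{32}\,A_{gs}$\\
\midrule
1 & $+3/2$ & $+$ & $0.3683$ & $0.05326$ & $-0.1553-1.2979i$\\
1 & $+3/2$ & $-$ & $-1.3638$ & $0.06434$ & $2.1462+1.2878i$\\
2 & $-1/2$ & $+$ & $1.3638$ & $0.05326$ & $-0.1517-1.2881i$\\
2 & $-1/2$ & $-$ & $-0.3683$ & $0.06434$ & $-2.1655-1.2939i$\\
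3 & $-3/2$ & $+$ & $1.8251$ & $0.05275$ & $-0.5073+0.8362i$\\
3 & $-3/2$ & $-$ & $-0.8206$ & $0.06485$ & $2.5162-0.8462i$\\
4 & $+1/2$ & $+$ & $0.8206$ & $0.05275$ & $-1.3742+2.2714i$\\
4 & $+1/2$ & $-$ & $-1.8251$ & $0.06485$ & $-0.9274+0.3106i$\\
\bottomrule
\end{tabular}
\end{table}

Each entry of $G$ is a sum of four terms in Eq.~(\ref{eq:lines}). The upper triangle of this Hermitian matrix is
\begin{equation}
32\,G=\begin{pmatrix}
7.432 & 0.146-0.457i & -0.639+0.441i & -0.363-0.150i\\
 & 7.853 & -0.996+0.328i & -0.031+0.275i\\
 & & 7.529 & 0.145-0.210i\\
 & & & 8.650
\end{pmatrix},
\label{eq:matrix}
\end{equation}
with trace $31.464$. Write the eigenvalues of $\rho$ as $(1+v_k)/4$, so that $\sum_kv_k=0$. Then
\begin{equation}
\sum_kv_k^2=\frac{\Tr(32G-7.866\,\openone)^2}{7.866^2}=0.0869<0.088 .
\end{equation}
The last inequality would survive an error of $0.002$ in every real number in Eq.~(\ref{eq:matrix}). Four numbers with zero sum obey $v_k^2\le\frac34\sum_lv_l^2$, so $|v_k|<0.257$. This already gives $4\lambda_{\min}>0.74$.

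The identity $\sqrt{1+v}=1+v/2-v^2/[2(1+\sqrt{1+v})^2]$ yields
\begin{equation}
\sqrt F=1-\frac18\sum_k\frac{v_k^2}{(1+\sqrt{1+v_k})^2}
>1-\frac{0.088}{8\,(1+\sqrt{0.743})^2},
\label{eq:sqrt}
\end{equation}
and hence $F>0.9936$. For $v\ge-0.257$, Taylor's theorem gives $(1+v)\ln(1+v)\le v+v^2/1.486$. Therefore
\begin{equation}
E=2-\frac14\sum_k(1+v_k)\log_2(1+v_k)>2-\frac{0.088}{4\times1.486\,\ln2}>1.97 .
\end{equation}
This proves Eq.~(\ref{eq:main}).

\section{Infidelity due to pulse duration and initialization}

Let a resonant pulse of area $\pi$ and arbitrary real envelope act during $[-\tau,0]$, and accept photons emitted after $t=0$. The drive commutes with $bS_z$. With only these two terms, the pulse leaves the defect excited in the state $\ket\psi$, provided that the Larmor phase is timed to the end of the pulse. The remaining terms of Eq.~(\ref{eq:H}) have norm at most $(D_e^2+\Gamma_1^2/4)^{1/2}<1.001D_e$. Both evolutions are contractions. By Duhamel's formula, the excited component in the absence of decay differs from $\ket\psi$ by a vector of norm at most $\alpha=1.001D_e\tau$.

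By Eq.~(\ref{eq:norm}), the resulting spin-photon state makes an angle of at most $\arcsin(\alpha\sqrt{\Gamma_1/\Gamma_2})$ with $\ket\Psi$, and its weight is at least $\gamma_c(1-\alpha)^2/\Gamma_1$. A decay during the pulse has probability at most $\Gamma_1\tau$. Such events contribute accepted photons with weight at most $\gamma_c\Gamma_1\tau/\Gamma_2$, and we assign them zero fidelity. The triangle inequality for angles gives
\begin{equation}
F\ge\left[1-\frac{\Gamma_1^2\tau}{\Gamma_2(1-\alpha)^2}\right]
\cos^2\!\left(\arccos\sqrt{0.9936}+\arcsin\big(\alpha\sqrt{\Gamma_1/\Gamma_2}\big)\right).
\end{equation}
With $D_e=3.049$~ns$^{-1}$, $\Gamma_1=0.1988$~ns$^{-1}$ and $\Gamma_1/\Gamma_2=1.244$, the right side is $0.9911$ for $\tau=3$~ps and $0.9844$ for $\tau=10$~ps.

Suppose next that a different spin state is prepared with probability $\epsilon$. By Eq.~(\ref{eq:norm}), it accounts for a fraction of at most $\epsilon\Gamma_1/\Gamma_2<1.25\epsilon$ of the collected photons. The fidelity falls by no more than this amount.

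\section{Infidelity due to line broadening}

We use the symmetric model. A spin-independent fluctuation of the optical frequency adds a random phase $\theta(t)$ to the emission, so that
\begin{equation}
\sqrt\Gamma f_g(t)=\sum_sA_{gs}e^{-i\omega_{gs}t}h(t),\qquad
h(t)=\sqrt\Gamma\,e^{-\Gamma t/2-i\theta(t)}\quad(t\ge0).
\end{equation}
A known phase is a unitary on the photon and leaves the entanglement unchanged. For an unknown phase, let $\tilde h$ be the Fourier transform of $h$. The normalized lineshape is the noise average $L(\nu)=\overline{|\tilde h(\nu)|^2}$.

The eight bins of width $W$ centered on the lines are disjoint. The receiver maps a frequency $\omega_{gs}+\nu$ with $|\nu|<W/2$ to $\ket{gs}\ket\nu$, and discards $\nu$. Photons outside the bins are kept in the count and assigned zero fidelity. The target state $\sum_{g,s}A_{gs}\ket g\ket{gs}$ is maximally entangled by Eq.~(\ref{eq:quarter}). At offset $\nu$, its overlap with the emitted state is
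\begin{equation}
\sum_{g,s,s'}A_{gs}^*A_{gs'}\,\tilde h(\nu+\omega_{gs}-\omega_{gs'}).
\end{equation}
The difference $\omega_{gs}-\omega_{gs'}=(s-s')R_p$ is the same for both ground levels of a pair. Summing over these two levels gives $\bra{\psi_p}P_sP_{s'}\ket{\psi_p}$, which vanishes for $s\ne s'$. The overlap is therefore exactly $\tilde h(\nu)$, and
\begin{equation}
F_{\rm bin}=\int_{-W/2}^{W/2}L(\nu)\,d\nu .
\end{equation}
A Lorentzian of full width $\Gamma_L$ gives $F_{\rm bin}=(2/\pi)\arctan(W/\Gamma_L)$. With $W/2\pi=221.7$~MHz, this is $0.919$ for $\Gamma_L/2\pi=28.5$~MHz and $0.798$ for $73$~MHz. We do not claim that this receiver is optimal.

\section{Entanglement generation probability}

By Eqs.~(\ref{eq:G}) and (\ref{eq:matrix}), a photon is collected with probability $\gamma_c\Tr G/\Gamma=0.983\,\gamma_c/\Gamma$. In an ideal time-bin attempt each spin component decays once on $A_2$, which gives $\gamma_c/\Gamma_2$. The ratio is $0.983\times0.0524/0.0588=0.876$. The entanglement per attempt is then larger by a factor of at least $0.876\times1.97>1.7$.

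\section{Extension with a nuclear spin}

We again use the symmetric model, and neglect the hyperfine interaction during the emission. Let $\ket{e_{ps}}$ be the normalized eigenvectors of $M_p$, and let $\ket{n_\pm}$ be orthogonal nuclear states. Prepare $\frac12\sum_{p,s}\ket{e_{ps}}\ket{n_s}$. After the emission, line $j=(g,s)$ is paired with the state $\ket g\ket{n_s}$, and these eight states are orthonormal. Their weights $q_j$ are $1/8$ four times and $(1\pm2/\sqrt7)/8$ twice each, with Shannon entropy $H(q)=2.7676$.

The reduced state $\rho$ of the two spins has diagonal part $\sigma=\operatorname{diag}(q_j)$, and
\begin{equation}
|\rho_{jk}|^2=q_jq_k\frac{\Gamma^2}{\Gamma^2+(\omega_j-\omega_k)^2}.
\end{equation}
Its entropy is $H(q)-D(\rho\|\sigma)$, and the relative entropy obeys $D(\rho\|\sigma)\le\log_2\Tr(\rho^2\sigma^{-1})$~\cite{Tomamichel}. Since the lines are at least $W$ apart,
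\begin{equation}
\Tr(\rho^2\sigma^{-1})=\sum_{j,k}\frac{q_k\Gamma^2}{\Gamma^2+(\omega_j-\omega_k)^2}
\le1+2\sum_{n\ge1}\frac{\Gamma^2}{n^2W^2}=1+\frac{\pi^2\Gamma^2}{3W^2}=1.0545 .
\end{equation}
The entanglement is therefore at least $2.7676-0.0766>2.69$ ebits.

\begin{thebibliography}{99}
\bibitem{Kimble} H. J. Kimble, Nature \textbf{453}, 1023 (2008).
\bibitem{Wehner} S. Wehner, D. Elkouss, and R. Hanson, Science \textbf{362}, eaam9288 (2018).
\bibitem{Awschalom} D. D. Awschalom, R. Hanson, J. Wrachtrup, and B. B. Zhou, Nat. Photon. \textbf{12}, 516 (2018).
\bibitem{Shalaev} M. Shalaev \emph{et al.}, arXiv:2505.11704.
\bibitem{Nagy} R. Nagy \emph{et al.}, Nat. Commun. \textbf{10}, 1954 (2019).
\bibitem{Hrunski} F. D. Hrunski \emph{et al.}, arXiv:2609.09805.
\bibitem{Timmer} G. M. Timmer \emph{et al.}, arXiv:2612.02583.
\bibitem{Fang} R.-Z. Fang \emph{et al.}, Phys. Rev. Lett. \textbf{132}, 160801 (2024); arXiv:2311.17455.
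\bibitem{Raissi} Z. Raissi, E. Barnes, and S. E. Economou, arXiv:2211.13242.
\bibitem{Soykal} \"O. O. Soykal, P. Dev, and S. E. Economou, Phys. Rev. B \textbf{93}, 081207 (2016).
\bibitem{Economou} S. E. Economou and P. Dev, Nanotechnology \textbf{27}, 504001 (2016); arXiv:1608.03498.
\bibitem{Morioka} N. Morioka \emph{et al.}, Phys. Rev. Applied \textbf{17}, 054005 (2022); arXiv:2203.08177.
\bibitem{Duan} L.-M. Duan \emph{et al.}, Phys. Rev. A \textbf{73}, 062324 (2006).
\bibitem{Terhal} B. M. Terhal and P. Horodecki, Phys. Rev. A \textbf{61}, 040301 (2000).
\bibitem{SM} See the Supplemental Material for all derivations.
\bibitem{Togan} E. Togan \emph{et al.}, Nature \textbf{466}, 730 (2010).
\bibitem{Stolpe} G. L. van de Stolpe \emph{et al.}, npj Quantum Inf. \textbf{11}, 31 (2025).
\bibitem{Lukens} J. M. Lukens and P. Lougovski, Optica \textbf{4}, 8 (2017).
\bibitem{Wiesner} C. H. Bennett and S. J. Wiesner, Phys. Rev. Lett. \textbf{69}, 2881 (1992).
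\bibitem{Vidal} G. Vidal, Phys. Rev. Lett. \textbf{83}, 1046 (1999).
\bibitem{Tomamichel} M. Tomamichel, \emph{Quantum Information Processing with Finite Resources} (Springer, 2016).
\end{thebibliography}

\end{document}
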